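# DECOMPOSITIONS OF SYMPLECTIC SYMMETRIC SPACES WITH ARBITRARY FUNDAMENTAL GROUP

Claude

*Autonomous unpublished manuscript*

# Contents

Introduction — 1. Generalities — 2. Decompositions — 3. The symplectic symmetric case — 4. Examples — References

# Introduction

A simply connected symplectic symmetric space is a product of indecomposable spaces in only one way, up to automorphism. This is Bieliavsky's analogue of de Rham's theorem ([Bi]). We determine what remains true when the fundamental group is arbitrary:

*A connected symplectic symmetric space has finitely many decompositions into indecomposable factors, up to automorphism. It has exactly one if its first Betti number $b_1$ is at most 2. For every $b\geq3$ there is one with $b_1=b$ that has several.*

There are four chapters. The first compares the projections belonging to different product structures. The second proves uniqueness and finiteness theorems for arbitrary connections. The third obtains the bound $b_1\leq2$, and the fourth shows that the bounds are optimal. Here is a more detailed account.

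**Chapter 1. Generalities**

We work with connected manifolds carrying a linear connection and a family of parallel bilinear forms, and call them *spaces*. No symmetry or completeness is assumed. To a space $M$ we attach a subspace $H(M)\subset H^1(M,\mathbb R)$, of dimension $\nu(M)\leq b_1(M)$ (cf. Definition 1.4). For a symplectic symmetric space, $H(M)$ consists of the classes $[i(z)\omega]$, where $z$ runs over the centre of the transvection algebra.

**Chapter 2. Decompositions**

In 1952, de Rham proved uniqueness for complete simply connected Riemannian manifolds ([deR]). Wu extended it to indefinite metrics when the vectors fixed by the holonomy form a nondegenerate subspace ([Wu]). In 1980, Cahen and Parker obtained uniqueness up to isometry for simply connected pseudo-Riemannian symmetric spaces ([Ca-Pa]). Bieliavsky's result is the following ([Bi], Theorems 2.1.3, 2.3.2 and 2.3.5).

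*Two decompositions of a simply connected affine symmetric, or symplectic symmetric, space into a flat factor and non-flat indecomposable factors differ by an automorphism and a permutation. In the symplectic case they differ only by a permutation if the action of the transvection group is strongly Hamiltonian.*

Chen later weakened Wu's condition ([Ch]). Simple connectedness was removed for complete Riemannian manifolds by Eschenburg and Heintze ([Es-He]), and for complete indefinite metrics, under a nondegeneracy hypothesis, by Gutiérrez and Olea ([Gu-Ol]).

We prove the following for every space $M$. Here "decomposition" means decomposition into indecomposable factors.

(I) (cf. Corollary 2.1.5) Two decompositions differ by a permutation and an automorphism acting trivially on $H(M)$ if and only if their projections commute on $H(M)$.

(II) (cf. Corollary 2.1.6) The factors with $\nu=0$, and the product of the other factors, are unique up to automorphism. In particular the decomposition is unique if $\nu(M)\leq1$.

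(III) (cf. Theorem 2.2.1) There are finitely many decompositions up to automorphism.

The use of central automorphisms goes back to the Krull–Remak–Schmidt theorem. Conjugacy of self-adjoint idempotents is used for $p$-groups in [Wi]. The arithmetic argument for (III) is modelled on the finiteness theorem for abelian subvarieties ([Le-Oo-Za]).

**Chapter 3. The symplectic symmetric case**

(IV) (cf. Theorem 3.2.1) A symplectic symmetric space with $b_1\leq2$ has a unique decomposition up to automorphism.

This rests on a restriction on the fundamental group.

(V) (cf. Theorem 3.1.1) In the quotient of $\pi_1(M)$ by the classes of the closed central orbits, every torsion element has order at most 2.

The proof of (V) imitates two features of Euclidean extrinsic symmetric spaces: their Jordan triple product ([Fe]) and their rectangular unit lattice ([Lo2], [Es-He-Qu]).

**Chapter 4. Examples**

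Uniqueness fails for symplectic symmetric spaces for each value $b_1\geq3$. In general even the number of factors is not an invariant. The improvement from (II) to (IV) needs both the symmetries and the symplectic form. Indeed, uniqueness already fails at $b_1=2$ for affine symmetric spaces, for Lorentzian symmetric spaces, and for complete flat symplectic connections.

# Chapter 1. Generalities

**Definition 1.1.** *A space is a connected manifold $M$ with a linear connection $\nabla$ and an indexed, possibly empty, family of parallel bilinear forms. An isomorphism is an affine diffeomorphism preserving each form. A product carries the product connection and the orthogonal sums of the forms. A space is Fedosov if $\nabla$ is torsion-free and the family consists of one symplectic form $\omega$.*

We record a decomposition $M=M_1\times\dots\times M_p$, with $\dim M_i>0$, by the projections $(e_1,\dots,e_p)$ of $TM$ onto the factors. They are parallel, and self-adjoint for each form.

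The decomposition is *maximal* if the $M_i$ are indecomposable. Maximal decompositions exist for reasons of dimension. Two decompositions are *equivalent* if an automorphism carries one to a permutation of the other. We say that $M$ has *unique decomposition* if all its maximal decompositions are equivalent.

Fix $o\in M$ and put $V=T_oM$. We identify parallel tensors with their values at $o$. Let $\mathcal S\subset GL(V)$ be the group preserving the forms. Let $\mathcal E\subset\operatorname{End}V$ consist of $0$ and the projections of all decompositions. It is stable under $e\mapsto1-e$. A *word* is a product of elements of $\mathcal E$.

If $e$ is the first projection of $M=M_1\times M_2$ and $x\in M$, put $r_e^x(y_1,y_2)=(y_1,x_2)$ and $r_e=r_e^o$. The map $r^x_e$ is affine, fixes $x$, and has differential $e$ there. We use repeatedly that two affine maps from a connected manifold coincide if they have the same value and differential at one point ([Ko-No], Chapter VI).

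**Lemma 1.2.** *If $e,f\in\mathcal E$ commute and the factor of $e$ is indecomposable, then $ef=0$ or $ef=e$.*

PROOF. Let $M=N_1\times N_2$ correspond to $(f,1-f)$. The map $r_e$ commutes with $r_f$ and $r_{1-f}$, because their differentials commute. Hence $r_e=\rho_1\times\rho_2$, where $\rho_k$ is an affine retraction of $N_k$.

The image of an affine retraction is a connected submanifold whose tangent spaces are parallel along it, so it inherits a connection. The factor $r_e(M)$ is therefore the affine product $\rho_1(N_1)\times\rho_2(N_2)$. The tangent spaces $efV$ and $e(1-f)V$ are orthogonal for all the forms. By indecomposability one of them is zero. ∎

**Remark 1.3.** A symplectic symmetric space, with its canonical connection, is a Fedosov space with the same automorphisms ([Bi], Proposition 1.8). The symmetry $s_x$ has differential $-1$ at $x$, so it preserves every parallel field of endomorphisms. It is therefore a product map for every decomposition. Thus the factors are symplectic symmetric spaces, and our decompositions are those of [Bi].

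**Definition 1.4.** *Let $T^\nabla$ and $R^\nabla$ be the torsion and curvature.*

(i) *$\mathcal Z$ is the set of complete parallel vector fields $z$ with $T^\nabla(z,\cdot)=0$ and $R^\nabla(z,\cdot)=0$. These fields are called central.*

(ii) *$\Lambda\subset\mathcal Z$ consists of the central fields whose time-one flow is the identity.*

(iii) *If $M$ is Fedosov, $\Theta=\{z^\flat=i(z)\omega: z\in\mathcal Z\}$. Otherwise $\Theta$ is the space of all closed parallel 1-forms. The convention used for $M$ is also used for its factors.*

(iv) *$\Theta_0$ is the space of exact elements of $\Theta$. We put $H=H(M)=\Theta/\Theta_0$ and $\nu(M)=\dim H$.*

Central fields commute, since $[z,z']=-T^\nabla(z,z')=0$. So $\mathcal Z$ is a vector space, acting on $M$ by time-one flows $x\mapsto z\cdot x$. The kernel $\Lambda$ is closed and contains no line, hence is discrete.

The flows are affine, because
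$$(L_z\nabla)_X=R^\nabla(z,X)+\nabla_X\big(\nabla z+T^\nabla(z,\cdot)\big)=0 .$$
The action $\mathcal Z\times M\to M$ is itself an affine map: the remaining components of its Hessian are given by $\nabla z$ and $\nabla z+T^\nabla(z,\cdot)$, which vanish.

Each of $\mathcal Z,\Lambda,\Theta,\Theta_0,H$ is the direct sum of the corresponding objects of the factors. In particular, $e_i$ acts on $H(M)$, by $\theta\mapsto\theta\circ e_i$, as the projection onto $H(M_i)$.

Put $\mathcal N=\Theta\otimes\mathcal Z\subset\operatorname{End}V$.

**Proposition 1.5.** *For all $e,f\in\mathcal E$, the commutator $c=[e,f]$ lies in $\mathcal N$.*

PROOF. (a) Let $h$ be the holonomy of a loop at $o$. The image of this loop under $r_e$ has holonomy $1+e(h-1)$. Since $f$ commutes with both holonomies, $c(h-1)=0$. Since $c$ commutes with $h$, also $(h-1)c=0$. Thus the vectors $cv$ and the covectors $\alpha\circ c$ extend to parallel fields.

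(b) Let $S$ be $T^\nabla$ or $R^\nabla$. It has at least three slots, counting the contravariant one. Write $e_{(k)}$ for the action of $e$, or of its transpose, in slot $k$. Neither $e_{(k)}S$ nor $f_{(k)}S$ depends on $k$, and operators in different slots commute. For distinct $k,l,m$ we obtain
$$e_{(k)}f_{(k)}S=f_{(l)}e_{(m)}S=f_{(k)}e_{(k)}S .$$
So $c$ annihilates $S$ in every slot. Hence $T^\nabla(cv,\cdot)=0$ and $R^\nabla(cv,\cdot)=0$. Also $\alpha\circ c$ vanishes on the values of $T^\nabla$, so it is closed.

(c) We show that the fields $cv$ are complete. Put $e'=1-e$ and $f'=1-f$. For $x\in M$, let $D\subset T_xM$ be the set of initial velocities of geodesics defined on $[0,1]$. Then $D=eD+e'D=fD+f'D$.

Start from an open ball in $D$ centred at $0$, and apply alternately $Q\mapsto eQ+e'Q$ and $Q\mapsto fQ+f'Q$. The union of this increasing sequence is an open symmetric convex set $Q\subset D$, fixed by both operations. Its support function $N(\alpha)=\sup_Q\alpha\in[0,\infty]$ is subadditive, vanishes only at $0$, and satisfies
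$$N(\alpha)=N(\alpha e)+N(\alpha e')=N(\alpha f)+N(\alpha f').$$

We now use Cunningham's argument for $L$-projections ([Cu]). If $N(\alpha)<\infty$ and $\alpha=\alpha e$, then
$$N(\alpha)=N(\alpha fe)+N(\alpha f'e)+N(\alpha fe')+N(\alpha f'e')\geq N(\alpha)+N(\alpha fe'),$$
so $\alpha fe'=0$. The same holds with $e$ and $e'$ exchanged. Since $c=efe'-e'fe$, it follows that $\alpha c=0$ whenever $N(\alpha)<\infty$.

A vector $v\notin Q$ satisfies $\alpha(v)\geq N(\alpha)>0$ for some $\alpha$, so it is not in the image of $c$. Therefore $c(T_xM)\subset D$. The integral curves of a parallel field are geodesics, so $cV\subset\mathcal Z$.

(d) In the Fedosov case $c$ is skew for $\omega$. Thus $v^\flat\circ c=-(cv)^\flat\in\Theta$. ∎

Elements of $\mathcal N$ are closed $\mathcal Z$-valued 1-forms, and so have periods in $\mathcal Z$.

**Definition 1.6.** *Let $I\subset\mathcal N$ be the group of elements whose periods lie in $\Lambda$, and let $I_0=\Theta_0\otimes\mathcal Z\subset I$. Let $\mathcal R$ be the subring of $\operatorname{End}V$ generated by $\mathcal E$ and $I$, and let $\mathcal A$ be its real span.*

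For $a\in I$, the formula $h_a(x)=\int_o^xa$ defines an affine map $M\to\mathcal Z/\Lambda$.

**Lemma 1.7.**

(i) *$\mathcal R$ acts on $H$ by right composition, $I$ is an ideal of $\mathcal R$, and $I_0$ is an ideal of $\mathcal A$.*

(ii) *If $u\in\mathcal S$ and $u,u^{-1}\in1+I$, then $u$ is the differential of an automorphism fixing $o$.*

(iii) *Two words congruent modulo $\mathcal N$ are congruent modulo $I$. In particular $[e,f]\in I$ for $e,f\in\mathcal E$.*

PROOF. (i) Each element of $\mathcal E\cup I$ is the differential of an affine map fixing $o$, namely $r_e$ or $x\mapsto h_a(x)\cdot o$. Right composition with it preserves $\Theta$ and is the pull-back by this map. So it preserves exactness and the condition on periods. Left composition preserves $\mathcal Z$, and the elements of $\mathcal E$ also preserve $\Lambda$. These facts give the three assertions.

(ii) The maps $x\mapsto h_{u-1}(x)\cdot x$ and $x\mapsto h_{u^{-1}-1}(x)\cdot x$ are affine, fix $o$, and have differentials $u$ and $u^{-1}$. They are therefore inverse to each other. They preserve the parallel forms at $o$, hence everywhere.

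(iii) Let $a=w-w'\in\mathcal N$ and $x\in M$. Composing retractions $r_e^x$, we obtain affine maps $\varphi,\varphi'$ fixing $x$, with differentials $w,w'$. Let $p:\widetilde M\to M$ be the universal covering and $\tilde x$ a lift of $x$. Then
$$\varphi(p(y))=\Big(\int_{\tilde x}^yp^*a\Big)\cdot\varphi'(p(y)),$$
since both sides are affine and agree to first order at $\tilde x$. Taking for $y$ the other lifts of $x$ shows that every period of $a$ fixes $x$. The group of periods does not depend on $x$, so it lies in $\Lambda$. ∎

# Chapter 2. Decompositions

## 2.1 Uniqueness

**Theorem 2.1.1.** *Let $(e_i)$ and $(f_j)$ be two decompositions of a space $M$. Suppose that each $e_i$ commutes with each $f_j$ on $H$. Then there is an automorphism $\varphi$, fixing $o$ and acting trivially on $H$, such that each $e_i$ commutes with each $\varphi_*f_j$ on $V$.*

We modify $(f_j)$ in three lemmas. Let $I_1$ be the ideal of $\mathcal R$ formed by the elements of $I$ that act as zero on $H$. Then
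$$I_0\subset I_1,\qquad I\cdot I_1\subset I_0,\qquad[e_i,f_j]\in I_1 .$$
The sign $\equiv$ denotes congruence modulo $I_0$.

**Lemma 2.1.2.** *We may assume that $[e_i,f_j]\in I_0$ for all $i,j$.*

PROOF. Put $f'_j=\sum_ie_if_je_i$. These operators are self-adjoint, commute with the $e_i$, and have sum $1$. Moreover
$$n_j=f_j-f_j'=\sum_i[f_j,e_i]e_i\in I_1 .$$
Since $e_if_j(1-e_i)$ and $(1-e_i)f_ke_i$ lie in $I_1$, we have $f'_jf'_k\equiv\delta_{jk}f'_j$.

Let $u=\sum_jf'_jf_j$ and $u'=\sum_jf_jf'_j$. Then $u-1=-\sum_j n_jf_j\in I_1$ and $uf_j\equiv f'_ju$. Also
$$u+u'=\sum_j\big(f_j^2+f_j'^2-n_j^2\big)\equiv2 .$$
As $I_0$ is a real vector space, the operator $d=\frac12\sum_j[f'_j,f_j]$ satisfies $d\equiv u-1$. So $d\in I_1$ and $\exp(\pm d)\equiv1\pm d$.

The operator $d$ is skew for every form, so $g=\exp d$ lies in $\mathcal S$. By Lemma 1.7, $g$ comes from an automorphism, which acts trivially on $H$. Finally $gf_jg^{-1}\equiv f'_j$. ∎

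Put $L=\mathcal S\cap(1+I_0)$. This is a real algebraic group, so it has finitely many components. Its elements come from automorphisms acting trivially on $H$. Conjugation by them does not change the $f_j$ modulo $I_0$.

**Lemma 2.1.3.** *After conjugating $(f_j)$ by an element of $L$, we may also assume that all the $e_i$ and $f_j$ are symmetric for one Euclidean product on $V$.*

PROOF. The finite groups $F=\{\sum\pm e_i\}$ and $F'=\{\sum\pm f_j\}$ lie in $\mathcal S$, normalize $L$, and commute modulo $L$. So $LFF'$ is a Lie group with finitely many components, whose identity component lies in $L$.

In such a group every compact subgroup lies in a maximal one, and maximal compact subgroups are conjugate under the identity component ([Ho], Chapter XV). After conjugating $F'$, the groups $F$ and $F'$ lie in one compact group. Take a Euclidean product invariant under it. ∎

**Lemma 2.1.4.** *After a further conjugation by an element of $L\cap O(V)$, the $f_j$ commute with the $e_i$.*

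PROOF. We use Hunt's extremal argument ([Hu]). Put $x=\sum_ii\,e_i$ and $y=\sum_jj\,f_j$. We may assume that $\operatorname{tr}(xgyg^{-1})$ attains its maximum on the compact group $L\cap O(V)$ at $g=1$.

The operator $d=[x,y]$ lies in $I_0$, and it is skew for the forms and for the Euclidean product. Thus $\exp(td)\in L\cap O(V)$. Differentiating at $t=0$ gives
$$0=\operatorname{tr}(x[d,y])=-\operatorname{tr}(d^2),$$
so $d=0$. The spectral projections of $x$ and $y$ therefore commute. ∎

This proves Theorem 2.1.1.

**Corollary 2.1.5.** *Two maximal decompositions are equivalent under an automorphism acting trivially on $H$ if and only if their projections commute on $H$.*

PROOF. Necessity is clear. Conversely, by the theorem we may assume that the projections commute on $V$. For each $i$ there is a $j$ with $e_if_j\neq0$. Lemma 1.2, applied twice, gives $e_i=e_if_j=f_j$. ∎

**Corollary 2.1.6.** *Let two maximal decompositions of $M$ be given.*

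(i) *Some automorphism carries the factors with $\nu=0$ of the second bijectively onto those of the first, and the product of the remaining factors onto the corresponding product.*

(ii) *If $\nu(M)\leq1$, and in particular if $b_1(M)\leq1$, they are equivalent.*

(iii) *If $\mathcal Z=0$, they coincide up to order.*

PROOF. (i) Let $e_1,\dots,e_k$ and $f_1,\dots,f_l$ be the projections onto the factors with $\nu=0$. Put $e_*=1-e_1-\dots-e_k$. The projections $e_1,\dots,e_k,e_*$ act on $H$ as $0$ or $1$. By the theorem we may assume that they commute on $V$ with the whole second decomposition.

As above, each of $e_1,\dots,e_k$ is then one of $f_1,\dots,f_l$. So $k\leq l$, and $k=l$ by symmetry. The other $f_j$ then have sum $e_*$.

(ii) Each decomposition has at most one factor with $\nu>0$, so (i) applies.

(iii) Use Proposition 1.5 and Lemma 1.2. ∎

**Remark 2.1.7.** For a symmetric space, the curvature formula $R^\nabla(X,Y)=-\operatorname{ad}[X,Y]$ identifies $\mathcal Z$ with the centre of the transvection algebra. So (ii) applies to any symplectic symmetric space whose infinitesimal transvections are Hamiltonian. In the strongly Hamiltonian case $\mathcal Z=0$ ([Bi], Proposition 1.27 and Theorem 2.2.16), and (iii) applies. Neither statement restricts the fundamental group.

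## 2.2 Finiteness

**Theorem 2.2.1.** *Every space has finitely many decompositions up to equivalence.*

**Lemma 2.2.2.** *The ring $\mathcal R/I$ is isomorphic to $\mathbb Z^k$ for some $k$, and $\mathcal R/I_0$ is a lattice in $\mathcal A/I_0$.*

PROOF. The elements of $\mathcal E$ give commuting idempotents in the finite-dimensional algebra $(\mathcal A+\mathcal N)/\mathcal N$. So they form finitely many classes modulo $\mathcal N$, and hence modulo $I$, by Lemma 1.7(iii).

Choose representatives $e^1,\dots,e^m$. Form the $2^m$ words whose $s$-th letter is $e^s$ or $1-e^s$. Those that lie in $\mathcal N$ lie in $I$, since $0$ is a word. The others, $w_1,\dots,w_k$, are orthogonal idempotents modulo $I$ and are nonzero modulo $\mathcal N$. They are therefore linearly independent over $\mathbb R$ modulo $\mathcal N$, and $\mathcal R=I\oplus\bigoplus_s\mathbb Zw_s$.

Choose $\nu=\nu(M)$ loops whose periods give coordinates on $H$. They identify $\mathcal N/I_0$ with $\mathcal Z^\nu$, and $I/I_0$ with a subgroup of $\Lambda^\nu$. Hence $\mathcal R/I_0$ is discrete. It spans $\mathcal A/I_0$ by definition. ∎

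PROOF OF THE THEOREM. We use the following theorem of Borel and Harish-Chandra ([Pl-Ra], Theorem 4.3): if $\mathbf G$ is any linear algebraic group over $\mathbb Q$, then $\mathbf G(\mathbb Z)$ has finitely many conjugacy classes of finite subgroups. This property passes to subgroups of finite index.

Choose a basis of the lattice $\mathcal R/I_0$. Left multiplication on $\mathcal A/I_0$ gives a morphism of real algebraic groups $\rho:\mathcal S\cap\mathcal A\to GL_n(\mathbb R)$. Put $\mathcal U=\mathcal S\cap\mathcal R^\times$. Since $I_0\subset\mathcal R$,
$$\rho(\mathcal U)=\operatorname{im}\rho\cap GL_n(\mathbb Z).$$

The group $\operatorname{im}\rho$ is open in the real points of its Zariski closure, so it has finite index there. The Zariski closure $\mathbf G$ of $\rho(\mathcal U)$ is defined over $\mathbb Q$ and is contained in that of $\operatorname{im}\rho$. Hence $\rho(\mathcal U)$ has finite index in $\mathbf G(\mathbb Z)$.

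By Lemma 2.2.2, $\mathcal U_1=\mathcal U\cap(1+I)$ has finite index in $\mathcal U$. By Lemma 1.7, its elements come from automorphisms.

A decomposition $(e_i)$ gives a tuple $(\rho(2e_i-1))_i$ of at most $\dim M$ commuting elements of $\rho(\mathcal U)$ whose squares are $1$. These tuples form finitely many classes under conjugation by $\mathcal U$, hence also by $\mathcal U_1$. Two decompositions with the same tuple agree modulo $I_0$, so they act in the same way on $H$. If they are maximal, they are equivalent by Corollary 2.1.5. Finally, every decomposition is obtained by grouping the factors of a maximal one. ∎

# Chapter 3. The symplectic symmetric case

In this chapter $M=G/K$ is a symplectic symmetric space and $G$ is its transvection group. Let $(\mathcal G=\mathcal K\oplus\mathcal P,\sigma,\Omega)$ be the associated triple ([Bi], Chapter 1). We extend $\Omega$ by zero on $\mathcal K$. It is then a $K$-invariant 2-cocycle on $\mathcal G$.

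## 3.1 The fundamental group

Let $j:\Lambda\to\pi_1(M)$ send $z$ to the class of the loop $t\mapsto(tz)\cdot o$, $0\le t\le1$.

**Theorem 3.1.1.** *The torsion subgroup of $\pi_1(M)/j(\Lambda)$ is annihilated by 2.*

We start from two classical facts.

1. There is a $\sigma$-stable maximal compact subgroup $U\subset G$ such that $U/(U\cap K)\to M$ is a homotopy equivalence ([Koh]).

2. Let $\mathfrak u$ be the Lie algebra of $U$ and $\mathfrak u'=[\mathfrak u,\mathfrak u]$. Let $\mathfrak a$ be maximal abelian in $\mathfrak u\cap\mathcal P$, and put $\mathfrak a'=\mathfrak a\cap\mathfrak u'$. Write the nonzero weights of $\mathfrak a$ on $\mathfrak u_{\mathbb C}$ as $i\alpha$, with coroots $\alpha^\vee\in\mathfrak a'$ normalized by $\alpha(\alpha^\vee)=2$. Put
$$\Gamma=\{X\in\mathfrak a:\exp X\in K\},\qquad\Gamma_0=\sum_\alpha\mathbb Z\,\pi\alpha^\vee .$$
Then the loops $t\mapsto\exp(tX)o$ identify $\pi_1(U/(U\cap K))$ with $\Gamma/\Gamma_0$ ([Lo1], Chapter VI; [He], Chapter VII).

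In particular $\pi_1(M)$ is abelian and finitely generated. Compact central subgroups of $G$ lie in $U$, so $\Lambda=\mathcal Z\cap\Gamma$.

Let $\beta$ be the Killing form of $\mathcal G$ and $\mathfrak n$ its kernel. This is a $\sigma$-stable solvable ideal containing $[\mathcal G,\operatorname{rad}\mathcal G]$. So $\mathfrak r=\mathcal G/\mathfrak n$ is reductive, and $\beta$ is nondegenerate on it. Write $\mathfrak r=\mathfrak k\oplus\mathfrak q$ for the images of $\mathcal K$ and $\mathcal P$.

Choose bases $(p_k)$ and $(p^k)$ of $\mathcal P$ with $\Omega(p_k,p^l)=\delta_{kl}$, and put
$$A=\sum_k[p_k,p^k]\in\mathcal K,\qquad\mathfrak v=\{v\in\mathcal G:[\mathfrak n,v]=0,\ \Omega(\mathfrak n,v)=0\}.$$
The element $A$ is fixed by $\operatorname{Ad}K$. The Jacobi and cocycle identities show that $\mathfrak v$ is a $\sigma$-stable ideal. It is thus an $\mathfrak r$-module, whose action we write as $xv$. The cocycle $\Omega$ induces a pairing $\mathfrak r\times\mathfrak v\to\mathbb R$.

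**Lemma 3.1.2.** *We have $A\in\mathfrak v$. The map $X\mapsto XA$ is a bijection $\mathfrak q\to\mathfrak v\cap\mathcal P$, and $\Omega(Y,XA)=\beta(X,Y)$ for $X,Y\in\mathfrak q$.*

PROOF. The identity is the usual relation between the two traces of a symplectic curvature tensor ([Va]); we check it. Let $X,Y\in\mathcal P$. The Jacobi identity and the antisymmetry of $\sum p_k\otimes p^k$ give $[A,X]=2\sum[p_k,[p^k,X]]$. By $\mathcal K$-invariance,
$$\Omega([A,X],Y)=2\sum_k\Omega\big(p_k,[Y,[X,p^k]]\big)=2\operatorname{tr}_{\mathcal P}(\operatorname{ad}Y\operatorname{ad}X)=\beta(X,Y).$$
The last equality uses $\operatorname{tr}_{\mathcal P}\operatorname{ad}[X,Y]=0$.

So the kernel of $\operatorname{ad}A$ on $\mathcal P$ is $\mathfrak n\cap\mathcal P$. Together with $[\mathcal K,A]=0$, this gives $A\in\mathfrak v$ and the injectivity. Surjectivity follows because $\mathfrak v\cap\mathcal P$ lies in the $\Omega$-orthogonal of $\mathfrak n\cap\mathcal P$ in $\mathcal P$, which has dimension $\dim\mathfrak q$. ∎

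**Lemma 3.1.3.** *Let $X\in\mathfrak q$, and define $Y\in\mathfrak q$ by $YA=X^3A$. Then $[X,Y]=0$.*

PROOF. Put $\Phi(x_1,x_2,x_3,x_4)=\Omega(x_1,x_2x_3x_4A)$. This form is $\mathfrak k$-invariant. For $k\in\mathfrak k$ and $W=[k,X]$ we therefore have
$$\Phi(W,X,X,X)+\Phi(X,W,X,X)+\Phi(X,X,W,X)+\Phi(X,X,X,W)=0 .$$

The first two terms are equal, by the cocycle identity and because $[W,X]\in\mathfrak k$. The last two are equal because $[W,X]A=0$. The middle two differ by
$$\Omega\big(X,[[W,X],X]A\big)=\beta\big([[W,X],X],X\big)=0 .$$
So all four vanish. The first is $\beta(Y,[k,X])$. Hence $[X,Y]\in\mathfrak k$ is $\beta$-orthogonal to $\mathfrak k$, and so is zero. ∎

The compact group generated by $\operatorname{Ad}U$ and $\sigma$ commutes with some Cartan involution $\vartheta$ of $[\mathfrak r,\mathfrak r]$. Extend $\vartheta$ by the identity on the centre of $\mathfrak r$. Then $\mathfrak u'$ injects into $[\mathfrak r^\vartheta,\mathfrak r^\vartheta]$. This last algebra is compact semisimple. It lifts to $\mathcal G$ by Levi's theorem, and the lift is conjugate into $\mathfrak u'$. Comparing dimensions, we may write $\mathfrak r^\vartheta=\mathfrak u'\oplus\mathfrak z$, where $\mathfrak z$ is the centre of $\mathfrak r^\vartheta$.

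Put $\mathfrak t=\mathfrak a'\oplus(\mathfrak z\cap\mathfrak q)$. It is maximal abelian in $\mathfrak r^\vartheta\cap\mathfrak q$. Let $\mathfrak t'$ be maximal abelian in the centralizer of $\mathfrak t$ in $\mathfrak r^{-\vartheta}\cap\mathfrak q$, and put $\mathfrak c=\mathfrak t\oplus\mathfrak t'$.

Then $\mathfrak c$ is its own centralizer in $\mathfrak q$, and it acts diagonalizably on $\mathfrak r_{\mathbb C}$. Its roots are imaginary on $\mathfrak t$ and real on $\mathfrak t'$. As $\mathfrak t'$ contains no nonzero central element, $\mathfrak t$ is exactly the set of elements of $\mathfrak c$ on which all roots are imaginary.

Let $\mathcal W\subset\mathfrak c_{\mathbb C}^*$ be the set of generalized weights of $\mathfrak v_{\mathbb C}$ for which the component of $A$ is nonzero.

**Lemma 3.1.4.**

(i) *For $X\in\mathfrak c$ and any odd real polynomial $P$, we have $P(X)A\in\mathfrak cA$.*

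(ii) *Every root $\mu$ of $\mathfrak c$ satisfies $2\mu=\lambda-\lambda'$ for some $\lambda,\lambda'\in\mathcal W$.*

PROOF. (i) The centralizer in $\mathfrak q$ of a generic $X\in\mathfrak c$ is $\mathfrak c$. Lemma 3.1.3 gives $X^3A\in\mathfrak cA$ for such $X$, and hence for all $X\in\mathfrak c$. By polarization, $X_1X_2X_3A\in\mathfrak cA$ for all $X_1,X_2,X_3\in\mathfrak c$. Now use induction on the degree.

(ii) Let $E\neq0$ be a root vector for $\mu$. Then $\sigma E$ is a root vector for $-\mu$. We have $(E+\sigma E)A=0$, while $(E-\sigma E)A\neq0$ by Lemma 3.1.2. So $EA=-(\sigma E)A\neq0$. The generalized weights of this vector lie both in $\mu+\mathcal W$ and in $-\mu+\mathcal W$. ∎

**Lemma 3.1.5.** *If $X\in\mathbb Q\Gamma_0$ and $e^{\operatorname{ad}X}A=A$, then $2X\in\Gamma_0$.*

PROOF. (a) The algebra $\mathfrak a'$ acts diagonalizably on $\mathfrak v_{\mathbb C}$, with imaginary weights. Write
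$$A=A_0+\sum_{m=1}^r(A_m+A_{-m}),$$
where $A_0$ has weight zero and $A_{\pm m}\neq0$ has weight $\pm is_m$. The real linear forms $s_m$ on $\mathfrak a'$ are nonzero and distinct up to sign.

Both $\sigma$ and complex conjugation exchange $A_m$ and $A_{-m}$. By Lemma 3.1.2, there are linearly independent $Y_1,\dots,Y_r\in\mathfrak q$ with
$$Y_mA=i(A_m-A_{-m}).$$
Let $\mathfrak b$ be their span and $(y_m)$ the dual basis of $\mathfrak b^*$. Every $X'\in\mathfrak a'$ equals $\sum s_m(X')Y_m$, since both have the same effect on $A$. Thus $\mathfrak a'\subset\mathfrak b$.

(b) Choose $X_0\in\mathfrak a'$ such that the numbers $s_m(X_0)^2$ are distinct and nonzero. Choose odd real polynomials $P_m$ with $P_m(is_l(X_0))=i\delta_{lm}$. Then $Y_mA=P_m(X_0)A$, so $\mathfrak b\subset\mathfrak c$ by Lemma 3.1.4(i).

Taking generalized weight components in this equality gives $\lambda(Y_m)=P_m(\lambda(X_0))$ for $\lambda\in\mathcal W$. The restriction of $\lambda$ to $\mathfrak a'$ is $0$ or some $\pm is_l$. So its restriction to $\mathfrak b$ is $0$ or some $\pm iy_l$. By Lemma 3.1.4(ii), all roots are imaginary on $\mathfrak b$. Hence $\mathfrak b\subset\mathfrak t$.

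(c) Let $i\alpha$ be a root of $\mathfrak a'$ in $\mathfrak u'_{\mathbb C}$, extended to $\mathfrak t$ by zero on $\mathfrak z\cap\mathfrak q$. It is the restriction of a root of $\mathfrak c$. By (b), $\alpha|_{\mathfrak b}$ is, up to sign, one of
$$y_l,\qquad\tfrac12y_l,\qquad\tfrac12(y_l\pm y_m)\quad(l\neq m).$$

The reflection $Y\mapsto Y-\alpha(Y)\alpha^\vee$ of $\mathfrak t$ is induced by an element of the connected group with Lie algebra $\mathfrak u'\cap\mathcal K$. This element fixes $A$ and normalizes $\mathfrak a'$. It therefore permutes the $A_{\pm m}$, and hence the $\pm Y_m$. So the reflection is orthogonal for the product on $\mathfrak b$ that makes $(Y_m)$ orthonormal. In the three cases above, $\pi\alpha^\vee$ is consequently, up to sign,
$$2\pi Y_l,\qquad4\pi Y_l,\qquad2\pi(Y_l\pm Y_m).$$

(d) Let $\Delta$ be the free abelian group with basis $\varepsilon_m=2\pi Y_m$. By (c), $\Delta/\Gamma_0$ is presented by relations of the forms $\varepsilon_l=0$, $2\varepsilon_l=0$ and $\varepsilon_l=\pm\varepsilon_m$. Group together the generators linked by relations of the third form. Each class contributes a direct summand $\mathbb Z$, $\mathbb Z/2$ or $0$.

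The equality $e^{\operatorname{ad}X}A=A$ means that all $s_m(X)$ lie in $2\pi\mathbb Z$. So $X\in\Delta$. Its class modulo $\Gamma_0$ is a torsion element, hence $2X\in\Gamma_0$. ∎

PROOF OF THEOREM 3.1.1. Let $X\in\Gamma$ satisfy $nX\in\Lambda+\Gamma_0$ for some $n\geq1$. Write $X=z+X'$ with $z\in\mathbb Q\Lambda$ and $X'\in\mathbb Q\Gamma_0$. The element $\exp X\in K$ fixes $A$, and $z$ is central. So $e^{\operatorname{ad}X'}A=A$, and $2X'\in\Gamma_0$ by Lemma 3.1.5. Then $2z=2X-2X'\in\mathcal Z\cap\Gamma=\Lambda$. Hence $2X\in\Lambda+\Gamma_0$. ∎

## 3.2 $b_1(M)\leq2$

**Theorem 3.2.1.** *A symplectic symmetric space with $b_1(M)\leq2$ has unique decomposition.*

By Corollary 2.1.6(i), we may discard the factors with $\nu=0$ from two given maximal decompositions. There is then nothing to prove unless they are of the form $(e,1-e)$ and $(f,1-f)$, with $\nu=b_1=1$ for all four factors. In that case $H=H^1(M,\mathbb R)$.

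Let $M=M_1\times M_2$ be the first decomposition, and write accordingly
$$\Pi=\pi_1(M)/\text{torsion}=\mathbb Z\gamma_1\oplus\mathbb Z\gamma_2 .$$
We now regard $j$ as a map into $\Pi$. Then $j(\Lambda(M_k))=a_k\mathbb Z\gamma_k$ with $a_k\geq0$. Theorem 3.1.1, applied to $M_k$, gives
$$a_1,a_2\in\{0,1,2\}.$$

The action on $H$ dualizes to a ring homomorphism $u\mapsto\bar u$ from $\mathcal R$ to $\operatorname{End}(\Pi\otimes\mathbb R)$. If $u$ is the differential of an affine map fixing $o$, then $\bar u$ is the map it induces on $\Pi$. In particular
$$\bar d\,\gamma=j\Big(\int_\gamma d\Big)\qquad(d\in I).\tag{1}$$
In the basis $(\gamma_1,\gamma_2)$ we have integer matrices
$$\bar e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\bar f=\begin{pmatrix}p&q\\r&1-p\end{pmatrix},\qquad qr=p(1-p).$$

**Lemma 3.2.2.**

(i) *$q\in a_1\mathbb Z$ and $r\in a_2\mathbb Z$.*

(ii) *The matrices $\begin{pmatrix}1&a_1\\0&1\end{pmatrix}$ and $\begin{pmatrix}1&0\\a_2&1\end{pmatrix}$ are induced by automorphisms of $M$ fixing $o$.*

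PROOF. (i) The commutator $[\bar e,\bar f]$ sends $\gamma_1$ to $-r\gamma_2$ and $\gamma_2$ to $q\gamma_1$. Since $[e,f]\in I$, formula (1) shows that these elements lie in $j(\Lambda)$.

(ii) We treat the first matrix and may assume $a_1\neq0$. Choose $z\in\Lambda(M_1)$ with $j(z)=a_1\gamma_1$. Since $\nu(M_2)=1$, we can choose $w\in\mathcal Z(M_2)$ with $\int_{\gamma_2}w^\flat=1$.

The form $z^\flat$ vanishes on $M_2$ and along the orbits of $z$. Its periods on $\gamma_1$ and $\gamma_2$ are therefore zero. Hence
$$d=w^\flat\otimes z+z^\flat\otimes w$$
has its periods in $\mathbb Zz$, and so lies in $I$. It is skew for $\omega$, and $d^2=0$ because $\omega(z,w)=0$. By Lemma 1.7, $1+d$ comes from an automorphism. By (1), $\bar d\gamma_1=0$ and $\bar d\gamma_2=a_1\gamma_1$. ∎

PROOF OF THE THEOREM. Put $t=2p-1$, so that $4qr=1-t^2$. Among the images of $f$ under automorphisms fixing $o$, choose one for which $|t|$ is minimal.

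Suppose $qr\neq0$. By Lemma 3.2.2(i), $a_1$ and $a_2$ are nonzero, and
$$0<(a_1|r|)(a_2|q|)\leq4|qr|=t^2-1 .$$
So one of $a_1|r|$ and $a_2|q|$ lies strictly between $0$ and $|t|$. Conjugation by the matrices of Lemma 3.2.2(ii), or their inverses, replaces $t$ by $t\pm2a_1r$ or $t\pm2a_2q$. One of these four numbers is smaller than $t$ in absolute value, a contradiction.

Thus $qr=0$ and $t=\pm1$. Say $r=0$; the other case is symmetric. Conjugation by $\begin{pmatrix}1&m\\0&1\end{pmatrix}$ replaces $q$ by $q-mt$. By Lemma 3.2.2 we may take $m=qt$. Then $\bar f$ is diagonal and commutes with $\bar e$. Corollary 2.1.5 completes the proof. ∎

# Chapter 4. Examples

If $X\times Y$ has unique decomposition and is isomorphic to $X'\times Y$, then $X\simeq X'$, as one sees by comparing the lists of indecomposable factors.

## 4.1 $b_1(M)\geq3$

**Proposition 4.1.1.** *For every $b\geq3$ there is a symplectic symmetric space of dimension $2b$, with $b_1=b$, that does not have unique decomposition.*

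PROOF. The construction adapts Charlap's non-cancellation phenomenon for flat manifolds ([Cha]).

Let $\Sigma$ be the one-sheeted hyperboloid, a symplectic symmetric space with transvection algebra $sl(2,\mathbb R)$. Let $\tau$ generate the deck group of its universal covering $\widetilde\Sigma$. The symmetries of $\Sigma$ act by $-1$ on $\pi_1(\Sigma)=\mathbb Z$, so those of $\widetilde\Sigma$ conjugate $\tau$ to $\tau^{-1}$.

Let $v$ be the unit translation along the base of the flat plane $T^*\mathbb R$. For $k=1,2$ put
$$X_k=(\widetilde\Sigma\times T^*\mathbb R)/\langle\gamma,\delta\rangle,\qquad\gamma=(\tau^5,0),\quad\delta=(\tau^k,v).$$
The group $\langle\gamma,\delta\rangle\simeq\mathbb Z^2$ acts freely and properly by automorphisms. Each of its elements $g$ satisfies $s_xgs_x=g^{-1}$, and hence $s_{gx}=g^2s_x$. So the symmetries descend, and $X_k$ is a symplectic symmetric space.

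(a) *$X_1$ and $X_2$ are not isomorphic.* The central fields of $X_k$ are the constant fields of $T^*\mathbb R$. The classes on which all periods of $\Theta$ vanish form the subgroup $\mathbb Z\gamma$. Also $\Lambda=5\mathbb Zv$, so $j(\Lambda)$ is generated by $\lambda=5\delta-k\gamma$.

An isomorphism must preserve $\gamma$ and $\lambda$ up to sign. Now $\lambda+\gamma$ is divisible by 5 in $\pi_1(X_1)$, whereas neither of $\lambda\pm\gamma$ is divisible by 5 in $\pi_1(X_2)$.

(b) *$X_1\times T^*S^1\simeq X_2\times T^*S^1$, where $S^1=\mathbb R/\mathbb Z$.* The space $X_k\times T^*S^1$ is the quotient of $(\widetilde\Sigma/\langle\tau^5\rangle)\times T^*\mathbb R^2$ by $\mathbb Z^2$. Here $(m,n)$ acts by $\tau^{km}$ on the first factor and by translation on $\mathbb R^2$. The cotangent lift of
$$\begin{pmatrix}2&5\\1&3\end{pmatrix}\in SL_2(\mathbb Z)$$
carries the action for $k=2$ to the action for $k=1$.

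This settles $b=3$. For larger $b$, multiply by $b-3$ further copies of $T^*S^1$. ∎

## 4.2 Tori

**Proposition 4.2.1.**

(i) *The number of inequivalent maximal decompositions is unbounded among flat symplectic 4-tori.*

(ii) *Some flat symplectic 12-torus has a maximal decomposition with two factors and another with three.*

PROOF. (i) Let $T_m$ be the flat 2-torus of area $m$. For coprime integers $m,n$, the elementary divisor theorem for integral alternating forms gives $T_m\times T_n\simeq T_1\times T_{mn}$. If $N$ has $k$ prime divisors, $T_1\times T_N$ therefore has at least $2^{k-1}$ inequivalent maximal decompositions.

(ii) Let $\omega_0$ be a symplectic form on $\mathbb R^4$ whose six coefficients are linearly independent over $\mathbb Q$. Let $Q=\operatorname{diag}(1,1,-1)$. Equip the torus $(\mathbb R^3\otimes\mathbb R^4)/(\mathbb Z^3\otimes\mathbb Z^4)$ with the form $Q\otimes\omega_0$.

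Here $\mathcal E$ consists of the self-adjoint idempotent integer matrices. By the independence of the coefficients, such a matrix $e$ is self-adjoint for $Q\otimes\eta$ for every alternating form $\eta$. So it commutes with all $1\otimes\eta^{-1}\eta'$, where $\eta,\eta'$ are alternating and $\eta$ is nondegenerate. The operators $\eta^{-1}\eta'$ include all projections of rank 2 in $\mathbb R^4$, so $e=e_0\otimes1$. Decompositions of the torus thus correspond to orthogonal decompositions of the lattice $(\mathbb Z^3,Q)$.

The standard basis gives three factors. The lattice is also the orthogonal sum of $\mathbb Z(1,1,1)$ and the lattice spanned by $(1,0,1)$ and $(0,1,1)$. The latter is even and unimodular of rank 2, hence indecomposable. ∎

## 4.3 Other spaces with $b_1=2$

**Proposition 4.3.1.** *The bound $b_1\leq1$ of Corollary 2.1.6 is optimal for each of the following classes: (i) affine symmetric spaces; (ii) Lorentzian symmetric spaces; (iii) complete flat Fedosov spaces.*

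PROOF. (i) The homomorphism $(g,h)\mapsto\det g\det h$ has the central section $t\mapsto(t^{-1}I_2,tI_3)$. Hence
$$U(2)\times U(3)\simeq S(U(2)\times U(3))\times U(1)$$
as Lie groups, and so as symmetric spaces. Uniqueness would force $U(n)$ to have a circle factor for $n=2$ or $3$. The closed central orbits would then generate $\pi_1(U(n))=\mathbb Z$. But they generate only $n\mathbb Z$.

(ii) On $\mathbb R^2/\mathbb Z^2$ take the metric $dx^2-6\,dy^2$. The lattice bases $\{(1,0),(0,1)\}$ and $\{(3,1),(2,1)\}$ are both orthogonal. They give pairs of circles with squared lengths $(1,-6)$ and $(3,-2)$.

(iii) Let $\tau$ be the rotation of $\mathbb C$ by $2\pi/5$, and put $X_k=(\mathbb C\times T^*\mathbb R)/\langle(\tau^k,v)\rangle$. As in Proposition 4.1.1, $X_1\times T^*S^1\simeq X_2\times T^*S^1$. The holonomy of a generator of $\pi_1(X_k)=\mathbb Z$ has trace $2+2\cos(2\pi k/5)$. So $X_1\not\simeq X_2$. ∎
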